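\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\pos}{pos}

\title{Separating Sets of Tropicalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

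\begin{document}

\begin{abstract}
We show that the tropicalization of an irreducible $d$-dimensional variety stays connected through codimension one after removing any closed set of Leray number less than $d$. This bound is sharp for every variety. As a consequence, arbitrarily many closed facets may be removed as long as no $d-\ell$ of them have a common point, where $\ell$ is the dimension of the lineality space. We also determine exactly which contractible smooth bodies can separate the tropicalization of an irreducible variety.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an irreducible $d$-dimensional subvariety of the torus $(K^*)^n$ over a valued field $K$. Its tropicalization can be given, in many ways, the structure of a pure $d$-dimensional polyhedral complex $\Sigma$. The faces of dimension $d$ are called \emph{facets}, and those of dimension $d-1$ \emph{ridges}. When $K$ is algebraically closed or complete, any two facets are joined by a chain of facets and ridges \cite{BJSST,CP}. Maclagan and Yu \cite[Theorem 1]{MY} proved in characteristic zero that such chains still exist after $d-\ell-1$ closed facets are removed, where $\ell$ is the dimension of the lineality space of $\Sigma$. This was extended to all characteristics in \cite{GHM}, and Lee \cite{Lee} proved the same statement for uniquely balanced complexes. In general the number $d-\ell-1$ cannot be increased.

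In this paper we replace the bound on the number of facets by a condition on the topology of their union. The condition makes sense for any closed set $Z\subseteq\RR^n$. By a \emph{half-space} we mean a set $H=\{h\ge0\}$ with $h$ an affine function on $\RR^n$. Constant functions are allowed, so $\RR^n$ itself is a half-space. The \emph{Leray number} $\lambda(Z)$ is the least $r\geq 0$ such that
\[
H^k_c(Z\cap H;K)=0\quad\text{for all $k\ge r$ and all half-spaces $H$.}
\]
Here $H_c^*$ is sheaf cohomology with compact supports, so $\lambda(Z)$ depends on $K$ only through its characteristic. For a simplicial complex with affinely independent vertices, other than a simplex, this is the usual Leray number \cite{KM}.

We say that $|\Sigma|\setminus Z$ is \emph{connected through codimension one} if $|\Sigma|\setminus(Z\cup Y)$ is nonempty and connected for every finite union $Y$ of polyhedra of dimension at most $d-2$. Otherwise $Z$ \emph{separates} $\Sigma$. When $Z$ is a union of closed faces, this is the usual notion: some facet is not contained in $Z$, and any two such facets are joined by a chain of facets and ridges not contained in $Z$.

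\begin{theorem}\label{t:main}
Let $K$ be a henselian valued field of any characteristic, and let $X$ be an irreducible subvariety of $(K^*)^n$ of dimension $d\ge1$. If $Z\subseteq\RR^n$ is a closed set with $\lambda(Z)\le d-1$, then $\trop(X)\setminus Z$ is connected through codimension one. The same holds if $X$ is reducible, of pure dimension $d$, and connected through codimension one.
\end{theorem}

Valuations take real values and may be trivial. Fields that are algebraically closed, complete, or real closed with convex valuation ring are henselian. A union of $m$ closed facets has Leray number at most $m+\ell$ (Lemma~\ref{l:nerve}), so Theorem~\ref{t:main} contains the connectivity theorems of \cite{MY,GHM}. Our proof does not use them.

The bound is sharp for every $X$. The boundary of a $d$-simplex in the relative interior of a facet separates $\trop(X)$, and it has Leray number $d$. Thus \emph{the smallest Leray number of a separating set is exactly $d$}.

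We now state some polyhedral consequences. Let $X$ be as in Theorem~\ref{t:main}, let $\Sigma$ be any polyhedral complex with support $\trop(X)$, and assume that $e=d-\ell$ is positive. Dividing by the lineality space gives a pointed $e$-dimensional complex $\overline\Sigma$ with the same face poset. All cycles below are reduced and have coefficients in $K$.

\begin{corollary}\label{c:facets}
Let $\cG$ be a set of closed facets of $\overline\Sigma$, of any size. Removing $\cG$ leaves $\overline\Sigma$ connected through codimension one in each of the following cases.
\begin{enumerate}
\item[(a)] No $e$ members of $\cG$ have a common point.
\item[(b)] $\overline\Sigma$ is a fan, $e\ge2$, and the simplicial complex of subsets of $\cG$ that share a ray has no nonzero $(e-2)$-cycle.
\item[(c)] The members of $\cG$ are bounded, $e\ge 2$, and their nerve has no nonzero $(e-1)$-cycle.
\end{enumerate}
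\end{corollary}

For example, from a pointed three-dimensional fan we may remove any set of facets for which the relation of sharing a ray is a forest. Part (c) shows that for $e\geq 2$ it takes at least $e+1$ bounded facets to separate $\overline\Sigma$.

By Alexander duality, a proper closed subset of $\RR^e$ has disconnected complement exactly when its group $H_c^{e-1}$ is nonzero. The next result is a version of this for tropical varieties. The link of a face $P$ of a complex is the order complex of the faces strictly containing $P$.

\begin{corollary}\label{c:sub}
If a subcomplex $\Delta$ separates $\overline\Sigma$, then at least one of the following holds:
\begin{enumerate}
\item[(i)] $H_c^{e-1}(|\Delta|;K)\ne0$;
\item[(ii)] $\widetilde H^{e-1}(\lk_\Delta P;K)\neq0$ for a vertex $P$ of $\Delta$;
\item[(iii)] $\widetilde H^{e-2}(\lk_\Delta P;K)\neq0$ for an unbounded edge $P$ of $\Delta$.
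\end{enumerate}
In particular, (i) holds if $\Delta$ contains no facet of $\overline\Sigma$.
\end{corollary}

None of the three alternatives can be omitted; see Example~\ref{e:three}. We also obtain a statement about polytopes, in the spirit of Balinski's Theorem and its extensions \cite{Bal,Sal,HY}, with no bound on the number of faces removed.

\begin{corollary}\label{c:polytope}
Let $P\subset\RR^n$ be a full-dimensional rational polytope, let $0\le j\le n-2$, and let $M$ be an affine subspace of dimension at most $n-j-2$. Any two $j$-faces of $P$ disjoint from $M$ are joined by a chain of $j$-faces and $(j+1)$-faces disjoint from $M$.
\end{corollary}

Theorem~\ref{t:main} obstructs realizability in cases where counting facets does not, whichever polyhedral structure is used.

\begin{example}\label{e:obstruction}
Let $\Gamma_1,\Gamma_2\subset\RR^2$ be the tropicalizations of the irreducible curves $1+x+y=0$ and $xy+t(1+x^3+y^3)=0$ over the complex Puiseux series. Their intersection consists of the three disjoint rays $\{sv:s\ge1\}$ for $v=\be_1,\be_2,-\be_1-\be_2$. In $\RR^4$ put
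\[
W_1=\Gamma_1\times\RR\times\{0\},\qquad W_2=\Gamma_2\times\{0\}\times\RR,\qquad W=W_1\cup W_2.
\]
The set $W_1\cap W_2$ is the union of the three rays. It has Leray number one and separates $W$, so $W$ is not the tropicalization of an irreducible variety over any henselian field.

On the other hand, no pointed polyhedron $C$ separates $W$. Indeed, $C$ separates neither $W_1$ nor $W_2$ by Theorem~\ref{t:main}, and it cannot contain all three rays. No line of translations preserves $W$, so every polyhedral structure on $W$ is pointed, and hence satisfies the conclusion of \cite[Theorem 1]{MY}.
\end{example}

Theorem~\ref{t:main} has a converse for a class of sets that includes all contractible smooth bodies. A \emph{smooth body} is a compact $n$-dimensional submanifold of $\RR^n$ with smooth boundary. We choose signs so that a ball has positive principal curvatures.

\begin{theorem}\label{t:converse}
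Let $K$ be algebraically closed with a nontrivial valuation, let $2\le d\le n$, and let $Z\subset\RR^n$ be a smooth body with $H_{d-1}(Z;K)=0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $Z$ separates the tropicalization of no irreducible $d$-dimensional subvariety of $(K^*)^n$.
\item[(b)] $Z$ separates no $d$-dimensional affine subspace.
\item[(c)] At each point of $\partial Z$ at most $d-1$ principal curvatures are negative.
\item[(d)] $\lambda(Z)\le d-1$.
\end{enumerate}
\end{theorem}

The relation between curvature and the homology of sections is classical, and underlies Gromov's notion of $k$-convexity \cite[\S$\frac12$]{Gro}. For its role in the study of complements of tropical varieties see \cite{NS,AB}. What is new in Theorem~\ref{t:converse} is that these conditions imply (a).

The proofs in \cite{MY,GHM} cut $\trop(X)$ by a hyperplane that misses one of the removed facets, and induct using a tropical Bertini theorem. In our setting $Z$ may meet every hyperplane, and we use instead an extension theorem on the Berkovich space $X^\an$.

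\begin{theorem}[Tropical Hartogs Theorem]\label{t:hartogs}
Let $K$ be complete and algebraically closed with value group $\RR$. Let $X\subseteq(K^*)^n$ be irreducible of dimension $d$, with dualizing sheaf $\omega$, and let $Z\subseteq\RR^n$ be closed. The restriction map
\[
\Gamma(X^\an,\omega^\an)\longrightarrow\Gamma(X^\an\setminus\trop^{-1}(Z),\omega^\an)
\]
is bijective if $\lambda(Z)\le d-1$, and injective if $\lambda(Z)\le d<n$.
\end{theorem}

For $X=(K^*)^n$ this is a non-archimedean form of Bochner's tube theorem \cite{Boc}. Computing cohomology one character at a time in terms of half-spaces is familiar from toric geometry \cite[\S3.5]{Ful} and from the work of Treves \cite{Tre}. Deducing connectedness from an extension property goes back to Hartshorne \cite{Har}, and the canonical module is used for this purpose by Hochster and Huneke \cite{HH}. Alexander duality and nerves already appear in \cite{MY}, in the case $|\Sigma|=\RR^d$.

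We prove Theorem~\ref{t:hartogs} in Section~\ref{s:hartogs}, and Theorems~\ref{t:main} and~\ref{t:converse} in Section~\ref{s:main}. The corollaries are proved in Section~\ref{s:faces}. In Section~\ref{s:bergman} we extend Corollary~\ref{c:sub} to nonrealizable Bergman fans and tropical linear spaces, and Section~\ref{s:open} lists what remains open.

\section{Proof of the Tropical Hartogs Theorem}\label{s:hartogs}

In this section $K$ is as in Theorem~\ref{t:hartogs}, and $F$ is its prime field. Homology is singular homology with coefficients in $F$. We write $U=\RR^n\setminus Z$. For a set $B\subseteq\RR^n$ and an affine function $h$ we write $B_h=B\cap\{h<0\}$. In both cases of the theorem $\lambda(Z)\le n-1$, which we assume throughout the section. Put
\[
m=n-1-\lambda(Z)\geq 0.
\]

\begin{lemma}\label{l:dual}
The set $U$ is connected, its convex hull is $\RR^n$, and $H_i(U,U_h)=0$ for $1\le i\le m$ and all affine functions $h$.
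\end{lemma}

\begin{proof}
Let $H=\{h\ge0\}$. Duality for the closed subset $U\cap H$ of the oriented manifold $U$ gives $H_i(U,U_h)\cong H_c^{n-i}(U\cap H)$ \cite[VIII.7]{Dol}. In the exact sequence
\[
H_c^{n-i-1}(Z\cap H)\to H_c^{n-i}(U\cap H)\to H_c^{n-i}(H)
\]
the first term vanishes for $i\le m$. The last term vanishes unless $H=\RR^n$ and $i=0$, in which case it is $F$. This proves the last assertion, and shows that $U$ has at most one component. It is nonempty because $H^n_c(Z)=0$. For nonconstant $h$ we get $H_0(U,U_h)=0$, so $U_h\ne\varnothing$. Hence $\conv(U)=\RR^n$.
\end{proof}

By a \emph{family} we mean a finite nonempty set $\cV$ of rational polytopes in $U$ whose union $V$ is connected. Since $U$ is open and connected, the families form a directed set under inclusion, and every compact subset of $U$ lies in the union of some family.

Let $N$ be the nerve of $\cV$, and for a simplex $S$ of $N$ let $P_S$ be the intersection of its members. The simplices $S$ for which $h$ takes a negative value on $P_S$ form a subcomplex $N_h$. This is the nerve of a finite cover of $V_h$ by relatively closed convex sets. The Nerve Theorem thus gives isomorphisms
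\begin{equation}\label{eq:nerve}
H^i(V,V_h;F)\cong H^i(N,N_h;F),
\end{equation}
which are compatible with inclusions of families. In particular these groups have finite dimension. For a second family $\cV'$ we use the notation $V'$, $N'$, $N'_h$.

The next lemma says that the vanishing in Lemma~\ref{l:dual} is uniform in $h$.

\begin{lemma}\label{l:uniform}
Let $1\le i\le m$. Every family $\cV$ is contained in a family $\cV'$ such that the map $H_i(V,V_h)\to H_i(V',V'_h)$ is zero for all affine functions $h$.
\end{lemma}

\begin{proof}
If $h<0$ on $V$, then the source is zero. If $h\ge0$ on $V$, then the map factors through $H_i(V)\to H_i(V')$. This is zero for large $\cV'$, because $H_i(V)$ has finite dimension and $H_i(U)=0$. Every other $h$ is a positive multiple of an element of the compact set $\Lambda$ of affine functions that have a gradient of length one and a zero in $V$. It is therefore enough, given $g\in\Lambda$, to find a family $\cV'$ that works for all $h$ near $g$.

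Let $\nu$ be the gradient of $g$. Choose $\epsilon>0$ and a family containing $\cV$ whose union $W$ contains the closed $2\epsilon$-neighborhood of $V$. Since $H_i(U,U_{g+\epsilon})=0$, there is a larger family $\cV'$ for which
\begin{equation}\label{eq:zero}
H_i(W,W_{g+\epsilon})\to H_i(V',V'_{g+\epsilon})
\end{equation}
is zero. Let $h$ be so close to $g$ that $|h-g|<\epsilon$ on $V'$ and $h$ increases in the direction $\nu$. The translations $w\mapsto w-t\nu$ for $0\le t\le2\epsilon$ form a homotopy of maps of pairs $(V,V_h)\to(V',V'_h)$ that starts at the inclusion. The map for $t=2\epsilon$ factors as
\[
(V,V_h)\to(W,W_{g+\epsilon})\subseteq(V',V'_{g+\epsilon})\subseteq(V',V'_h).
\]
It is thus zero on $H_i$ by \eqref{eq:zero}.
\end{proof}

Let $A=K[x_1^{\pm1},\dots,x_n^{\pm1}]$, and let $T^\an$ be the analytification of the torus. We use the following standard facts; see \cite[\S3.1]{EKL}, \cite[\S\S4--5]{Gub} and \cite[\S3.4]{Ber}. The map $\trop\colon T^\an\to\RR^n$ is continuous and sends $X^\an$ onto $\trop(X)$. The preimage of a rational polytope $P$ is an affinoid domain, with algebra
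\[
\cO(P)=\Big\{\sum_{u\in\ZZ^n}a_ux^u:\ \val(a_u)+\min_{w\in P}\langle u,w\rangle\to\infty\text{ as }|u|\to\infty\Big\}.
\]
This algebra is flat over $A$. For a finitely generated $A$-module $M$, the sections of $M^\an$ over $\trop^{-1}(P)$ are $M\otimes_A\cO(P)$.

A family $\cV$ has an alternating \v Cech complex $C(\cV)$, where $C^i(\cV)$ is the direct sum of the $\cO(P_S)$ over the $i$-simplices $S$ of $N$. Write $H^i(\cV)$ for its cohomology. Restriction maps do not change the coefficients of a series, and $N$ is connected, so
\begin{equation}\label{eq:H0}
H^0(\cV)=\bigcap_{P\in\cV}\cO(P)=\cO(\conv V).
\end{equation}

\begin{proposition}\label{p:cech}
For $i$, $\cV$ and $\cV'$ as in Lemma~\ref{l:uniform}, the map $H^i(\cV')\to H^i(\cV)$ is zero.
\end{proposition}

\begin{proof}
Write a cocycle in $C^i(\cV')$ as $f=\sum_uf_ux^u$. Each $f_u$ is a simplicial cocycle on $N'$ with values in $K$, and the numbers
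\[
\gamma_u=\min_S\Big(\val f_u(S)+\min_{w\in P_S}\langle u,w\rangle\Big)
\]
tend to infinity. We will find primitives on $N$ of the $f_u$ that satisfy the same bounds up to a constant.

Fix $u$ with $f_u\ne0$, and number the $i$-simplices $S_1,S_2,\dots$ of $N'$ so that
\[
\val f_u(S_1)\le\val f_u(S_2)\le\cdots.
\]
The space of $F$-valued $i$-cocycles on $N'$ has a unique reduced echelon basis $(z_j)_{j\in J}$, in which $z_j(S_j)=1$, and $z_j(S_k)=0$ whenever $k>j$ or $k\in J\setminus\{j\}$. This is also a basis of the $K$-valued cocycles, so
\[
f_u=\sum_{j\in J}f_u(S_j)\,z_j.
\]
Discard the terms with $f_u(S_j)=0$. For each remaining $j$ put
\[
h_j(w)=\val f_u(S_j)+\langle u,w\rangle-\gamma_u.
\]
If $z_j(S_k)\ne0$, then $k\le j$, so $\val f_u(S_k)\le\val f_u(S_j)$, and hence $h_j\ge0$ on $P_{S_k}$. This says that $z_j$ is a cocycle of the pair $(N',N'_{h_j})$. By \eqref{eq:nerve} and the dual of Lemma~\ref{l:uniform}, we have $z_j|_N=\delta y_j$ for an $F$-valued cochain $y_j$ on $N$ that vanishes on $N_{h_j}$.

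The simplices of $N'$ have finitely many orderings, and $N$ has finitely many subcomplexes. So only finitely many pairs $(z_j,N_{h_j})$ occur as $u$ varies, and we choose one cochain $y_j$ for each pair. There is then a constant $\kappa$, independent of $u$, such that all values of the $y_j$ have valuation at least $-\kappa$.

Put $g_u=\sum_jf_u(S_j)y_j$, so that $\delta g_u=f_u|_N$, and put $g_u=0$ if $f_u=0$. If $y_j(S)\ne0$, then $h_j\ge0$ on $P_S$. Hence for every $(i-1)$-simplex $S$ of $N$,
\[
\val g_u(S)+\min_{w\in P_S}\langle u,w\rangle\ge\gamma_u-\kappa.
\]
Thus $g=\sum_ug_ux^u$ lies in $C^{i-1}(\cV)$, and $\delta g$ is the restriction of $f$.
\end{proof}

An inverse system of modules over a directed set is \emph{pro-zero} if each term receives the zero map from some later term. Subsystems and quotients of pro-zero systems are pro-zero, as are their images under covariant additive functors. A map of systems with pro-zero kernel is injective on inverse limits. If its cokernel is also pro-zero, then it is bijective on inverse limits.

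\begin{proof}[Proof of Theorem~\ref{t:hartogs}]
Let $I\subset A$ be the ideal of $X$, and let $c=n-d$. For a module or bounded complex $C$ write $E^j(C)=\Ext^j_A(A/I,C)$. Since $A$ is regular and $I$ has height $c$, we have $E^j(A)=0$ for $j<c$, and $E^c(A)=\omega$. Flatness gives $E^j(\cO(P))=E^j(A)\otimes_A\cO(P)$. The spectral sequence $E^q(C^p(\cV))\Rightarrow E^{p+q}(C(\cV))$ therefore yields
\[
E^c(C(\cV))=\ker\big(\omega\otimes_AC^0(\cV)\to\omega\otimes_AC^1(\cV)\big).
\]
This is the module of compatible sections of $\omega^\an$ over the preimages of the members of $\cV$. Its inverse limit over all families is $\Gamma(\trop^{-1}(U),\omega^\an)$. By \eqref{eq:H0} we also have $E^c(H^0(\cV))=\omega\otimes_A\cO(\conv V)$. Since $\conv(U)=\RR^n$, the inverse limit of these modules is $\Gamma(T^\an,\omega^\an)$. The map in the theorem is thus the inverse limit of the natural maps
\begin{equation}\label{eq:map}
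E^c(H^0(\cV))\to E^c(C(\cV)).
\end{equation}

Let $\tau_j$ be the canonical truncation of $C(\cV)$ in degrees at most $j$. Then $\tau_0=H^0(\cV)$ and $E^c(\tau_c)=E^c(C(\cV))$. So \eqref{eq:map} is the composite, for $j=1,\dots,c$, of the middle maps in the exact sequences
\[
E^{c-j-1}(H^j(\cV))\to E^c(\tau_{j-1})\to E^c(\tau_j)\to E^{c-j}(H^j(\cV)).
\]
For $j\le m$ the outer terms are pro-zero by Proposition~\ref{p:cech}, so the middle map is bijective on inverse limits. If $\lambda(Z)\le d-1$, then $m\ge c$, and this covers every $j$. If $\lambda(Z)\le d$, it covers every $j\le c-1$. For $j=c$ the first term is zero, so the middle map is injective.
\end{proof}

\section{Proof of the Connectivity Theorem}\label{s:main}

We need the identity theorem, in the following form \cite[\S\S3.3--3.4]{Ber}, \cite[\S2]{Con}. Let $X$ be an irreducible variety over a field as in Theorem~\ref{t:hartogs}, with smooth locus $X_\sm$. Then $X_\sm^\an$ is connected and is dense in $X^\an$, and a section of a line bundle on $X_\sm^\an$ that vanishes on a nonempty open set is zero.

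\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $Y$ be a finite union of polyhedra of dimension at most $d-2$. In the exact sequence
\[
H^k_c((Y\setminus Z)\cap H)\to H^k_c((Z\cup Y)\cap H)\to H^k_c(Z\cap H)
\]
the outer terms vanish for $k\ge d-1$, the first for dimension reasons. Hence $\lambda(Z\cup Y)\le d-1$. Replacing $Z$ by $Z\cup Y$, we only need to show that $\trop(X)\setminus Z$ is nonempty and connected.

Suppose first that $X$ is irreducible. Since $K$ is henselian, its valuation extends uniquely to $\overline K$, and so is preserved by all automorphisms of $\overline K$ over $K$. These permute the components of $X_{\overline K}$ transitively, so each component has tropicalization $\trop(X)$; compare \cite[Proposition~4]{CP}. We pass to one component and extend the field further. This changes neither $\trop(X)$ nor $\lambda(Z)$, so we may assume that $K$ is as in Theorem~\ref{t:hartogs}.

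The sheaf $\omega$ is a line bundle on $X_\sm$. As $X$ is affine, $\omega$ has a global section $\eta$ that is not identically zero on $X_\sm$. The restriction map in Theorem~\ref{t:hartogs} is injective, so $X^\an\setminus\trop^{-1}(Z)$ is nonempty, and hence so is $\trop(X)\setminus Z$. Note that this step also works under the hypothesis $\lambda(Z)\le\dim X<n$.

If $\trop(X)\setminus Z$ is disconnected, then its preimage in $X^\an$ is the disjoint union of two nonempty open sets $W_1$ and $W_2$. By Theorem~\ref{t:hartogs} there is a section $s$ of $\omega^\an$ on $X^\an$ that equals $\eta$ on $W_1$ and $0$ on $W_2$. Both sets meet $X_\sm^\an$. By the identity theorem $s-\eta$ and $s$ both vanish on $X_\sm^\an$, which contradicts the choice of $\eta$.

Now let $X$ be reducible, with components $X_i$. Each set $\trop(X_i)\setminus Z$ is nonempty and connected. Suppose that $X_i\cap X_j$ has a component $D$ of dimension $d-1$. Then $\lambda(Z)\le\dim D<n$, so $\trop(D)\not\subseteq Z$ by the note above. Thus $\trop(X_i)\setminus Z$ meets $\trop(X_j)\setminus Z$. By hypothesis such pairs connect all the components of $X$, so $\trop(X)\setminus Z$ is connected.
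\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:converse}]
Theorem~\ref{t:main} shows that (d) implies (a). It also shows that (d) implies (b), since $\lambda$ is invariant under affine automorphisms of $\RR^n$, and a coordinate subspace is the tropicalization of a subtorus.

Suppose that (c) fails at some point. In suitable affine coordinates centered there, $Z$ is locally given by $y_n\ge g(y_1,\dots,y_{n-1})$, where $g$ and its gradient vanish at $0$, and the Hessian of $g$ is negative definite on a $d$-dimensional subspace $L\subseteq\RR^{n-1}$. A small sphere $S\subset L$ centered at $0$ lies in the interior of $Z$. For small $\epsilon>0$ so does $S-\epsilon\be_n$, while its center is not in $Z$. Since $Z$ is compact, it separates $L-\epsilon\be_n$ and all nearby affine subspaces of dimension $d$. The value group is dense in $\RR$, so some of these are tropicalizations of translated subtori. Hence both (a) and (b) fail.

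It remains to show that (c) implies (d). For generic $h$, the restriction of $-h$ to $\partial Z$ is a Morse function with $0$ as a regular value. By Morse theory for manifolds with boundary, the sublevel sets of $-h$ on $Z$ change, up to homotopy, by attaching one cell for each critical point at which the gradient of $-h$ points into $Z$. The dimension of this cell is the number of negative principal curvatures at the point \cite[\S$\frac12$]{Gro}. So for $H=\{h\ge0\}$, both $H_k(Z;K)$ and $H_k(Z,Z\cap H;K)$ vanish for $k\ge d$. As $H_{d-1}(Z;K)=0$, the compact manifold with corners $Z\cap H$ has no homology or cohomology in degrees at least $d-1$.

For arbitrary $h$, choose generic $h_j$ with $h+4^{-j}<h_j<h+2\cdot4^{-j}$ on $Z$. The compact sets $Z\cap\{h_j\ge0\}$ decrease to $Z\cap\{h\ge0\}$. The cohomology of this intersection is the direct limit of their cohomologies, so (d) holds.
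\end{proof}

\section{Unions of faces}\label{s:faces}

In this section cohomology has coefficients in $K$. An unbounded pointed polyhedron is homeomorphic to $[0,\infty)\times\RR^k$ for some $k$. So for any pointed polyhedron $C$ we have $H^q_c(C)=0$ for $q>0$. The group $H^0_c(C)$ is $K$ if $C$ is nonempty and bounded, and zero otherwise.

\begin{lemma}\label{l:nerve}
Let $Z$ be the union of a finite set $\cG$ of pointed polyhedra, and let $H$ be a half-space. Let $N^H$ be the nerve of the sets $C\cap H$ for $C\in\cG$, and let $N^H_\infty$ be the subcomplex of simplices with unbounded intersection. Then
\[
H^k_c(Z\cap H)\cong H^k(N^H,N^H_\infty).
\]
In particular $\lambda(Z)\le m$ if each point lies in at most $m$ members of $\cG$. Moreover $\lambda(Z\times\RR^\ell)\le\lambda(Z)+\ell$.
\end{lemma}

\begin{proof}
Consider the Mayer--Vietoris spectral sequence with compact supports for the closed cover of $Z\cap H$ by the sets $C\cap H$. By the remark above its first page has a single row, which is the cochain complex of $(N^H,N^H_\infty)$. This proves the first two assertions.

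If an affine function $h$ is not constant along $\RR^\ell$, then $(Z\times\RR^\ell)\cap\{h\ge0\}$ is homeomorphic to $Z\times[0,\infty)\times\RR^{\ell-1}$, which has no cohomology with compact supports. Otherwise it has the form $(Z\cap H)\times\RR^\ell$, and the cohomology of $Z\cap H$ is shifted by $\ell$.
\end{proof}

By Theorem~\ref{t:main} and the last part of Lemma~\ref{l:nerve}, a subcomplex of $\overline\Sigma$ with support $Z$ does not separate $\overline\Sigma$ if $\lambda(Z)\le e-1$. This is the inequality we check in the next two proofs.

\begin{proof}[Proof of Corollary~\ref{c:facets}]
We may assume that $\cG$ is nonempty. Part (a) is immediate from Lemma~\ref{l:nerve}. For the other parts, note that a simplicial complex with no nonzero $r$-cycle has no simplex of dimension $r+1$. So none of its subcomplexes has reduced cohomology in any degree $k\ge r$.

In (c), $N^H$ is a subcomplex of the nerve and $N^H_\infty$ is empty, so the claim follows. In (b), if $0\notin H$, then a cone meets $H$ in an empty or unbounded set, so $N^H=N^H_\infty$. If $0\in H$, then $N^H$ is a simplex, so $H^k_c(Z\cap H)\cong\widetilde H^{k-1}(N^H_\infty)$. This vanishes for $k\ge e-1$, because the members of each simplex of $N^H_\infty$ share a ray.
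\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sub}]
Suppose that (i), (ii) and (iii) all fail, and put $Z=|\Delta|$. A nonzero Borel--Moore $e$-cycle on $\Delta$ would give a nonzero top-dimensional cycle in the link of a vertex, so $H^k_c(Z)=0$ for all $k\ge e-1$. Let $O$ be the complement of a half-space $H$. By the exact sequence
\[
H^k_c(Z)\to H^k_c(Z\cap H)\to H^{k+1}_c(Z\cap O),
\]
it is enough to show that $H^j_c(Z\cap O)=0$ for $j\ge e$.

Write $K_P$ for the constant sheaf on a closed face $P$. The constant sheaf on $Z$ has a resolution whose term in degree $p$ is $\bigoplus K_{P_0}$, the sum being over the chains $P_0\subsetneq\dots\subsetneq P_p$ of nonempty faces of $\Delta$. Indeed, the stalk of this complex at $w\in Z$ is the cochain complex of the poset of faces containing $w$, which has a least element. Filtering by $\dim P_0$ gives the graded pieces $K_P\otimes\widetilde C^{\bullet-1}(\lk_\Delta P)$. So we only need
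\begin{equation}\label{eq:pieces}
H^a_c(P\cap O)\otimes\widetilde H^{j-a-1}(\lk_\Delta P)=0
\end{equation}
for all faces $P$, all $a$, and all $j\ge e$.

The exact sequence for the closed subset $P\cap H$ of $P$ shows that the first factor can be nonzero only for $a=0$ if $P$ is bounded, and only for $a=1$ if $P$ is unbounded. The link has dimension at most $e-1-\dim P$. Hence \eqref{eq:pieces} can fail only if $j=e$ and $P$ is a vertex as in (ii) or an unbounded edge as in (iii).

The last sentence of the corollary holds because (ii) and (iii) each force $\dim\Delta=e$.
\end{proof}

\begin{example}\label{e:three}
Each of the following subcomplexes of a pointed tropical surface separates it, and satisfies exactly one of the conditions of Corollary~\ref{c:sub}.

For (i), take the boundary of a facet. For (ii), the bounded faces of the tropicalization of the quartic $xyz+t(1+x^4+y^4+z^4)=0$ form the boundary of a tetrahedron. Three of its triangles form a disc, whose removal isolates the fourth. For (iii), consider the tropicalization of $V(1+x+y)\subset(K^*)^3$, subdivided by the plane where the third coordinate vanishes, as in \cite{MY}. The cones $\pos(\be_1,\be_3)$ and $\pos(\be_1,-\be_3)$ form a half-plane, whose removal leaves two components.
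\end{example}

\begin{proof}[Proof of Corollary~\ref{c:polytope}]
The $(n-j)$-skeleton of the normal fan of $P$ is the tropicalization of an irreducible variety \cite[proof of Corollary 2]{MY}. Its facets and ridges are the normal cones of the $j$-faces and $(j+1)$-faces of $P$. Let $C_x$ be the normal cone of $P$ at a point $x$, and let $Z$ be the union of the $C_x$ for $x\in M\cap P$. The normal cone of a face lies in $Z$ exactly when the face meets $M$. By Theorem~\ref{t:main} it suffices to show that $\lambda(Z)\le\dim M+1$.

For a half-space $H$ consider the closed set
\[
B=\{(x,w):x\in M\cap P,\ w\in C_x\cap H\}.
\]
The projection $B\to Z\cap H$ is proper with nonempty convex fibers, so $H^k_c(Z\cap H)\cong H^k_c(B)$. The fibers of the other projection $\pi\colon B\to M\cap P$ are pointed polyhedra, so $R^q\pi_!K=0$ for $q>0$. Thus $H^k_c(B)\cong H^k(M\cap P,\pi_!K)$, which vanishes for $k>\dim M$.
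\end{proof}

\section{Bergman fans and tropical linear spaces}\label{s:bergman}

A pure polyhedral complex is \emph{uniquely balanced} if it has a positive balanced weighting and every balanced weighting is a multiple of it. Bergman fans and tropical linear spaces have this property with any polyhedral structure, whether or not they are realizable \cite{Lee}. Lee proves higher connectivity for such complexes by filling in a boundary on the removed facets. The following proof is his argument, modified to use vertices and unbounded edges in place of ridges.

\begin{proposition}\label{p:balanced}
Corollary~\ref{c:sub}, with real coefficients, and Corollary~\ref{c:facets}(a) hold for every pointed, uniquely balanced complex $\overline\Sigma$ of dimension $e\geq1$.
\end{proposition}

\begin{proof}
Place $\overline\Sigma$ in $\{1\}\times\RR^n\subset\RR^{n+1}$, and let $L_\sigma$ be the linear span of a facet $\sigma$. A balanced weighting is the same as a Borel--Moore cycle $\sum a_\sigma[\sigma]$ with coefficients in $\bigwedge^{e+1}\RR^{n+1}$ such that $a_\sigma\in\bigwedge^{e+1}L_\sigma$ for all $\sigma$. Let $z$ be the cycle of a positive weighting.

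Suppose that $\Delta$ satisfies none of (i), (ii) and (iii). Since (ii) fails, $z$ is not supported on $\Delta$. Let $z'$ be the part of $z$ on one class of facets outside $\Delta$, for the relation of being joined through ridges outside $\Delta$. Then $\partial z'$ is supported on $\Delta$. Since (i) fails, $\partial z'=\partial y$ for a chain $y=\sum_{\sigma\in\Delta}b_\sigma[\sigma]$.

Let $P$ be a vertex or an unbounded edge of $\Delta$, and let $v\in P$. At each ridge containing $P$, the coefficient of $\partial z'$ has zero wedge product with $v$. So the elements $v\wedge b_\sigma$ for $\sigma\supseteq P$ define a cycle of dimension $e-1-\dim P$ in $\lk_\Delta P$. They are thus all zero. The points $v$ obtained in this way from the faces of $\sigma$ span $L_\sigma$, so $b_\sigma\in\bigwedge^{e+1}L_\sigma$. Hence $z'-y$ is a balanced weighting. It agrees with $z$ on the chosen class, so it equals $z$, and there is no other class.

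Now let $\Delta$ be generated by facets, no $e$ of which meet. Then (i) fails by Lemma~\ref{l:nerve}. A facet in the support of a cycle as in (ii) or (iii) has at least $e-1$ ridges containing $P$, and these lie in distinct further facets of $\Delta$. This would give $e$ facets through $P$, so (ii) and (iii) fail as well.
\end{proof}

\section{Open Problems}\label{s:open}

\begin{description}
\item[A converse for all closed sets] Which closed sets separate no tropicalization of an irreducible $d$-dimensional variety? Theorem~\ref{t:converse} answers this for smooth bodies with $H_{d-1}=0$, but we do not have an answer in general. Condition (d) is not necessary: a proper half-space has Leray number $n$ and does not separate $\RR^n$. Condition (b) is not sufficient: the intersection of the standard tropical plane in $\RR^3$ with the unit sphere separates that tropical plane, but it meets each affine plane in at most one arc and finitely many points.

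\item[Coefficients] When $K$ has characteristic $p$, our proof uses the Leray number with coefficients modulo $p$. Does Theorem~\ref{t:main} hold with rational coefficients in this case?

\item[Tropical linear spaces] Proposition~\ref{p:balanced} concerns only subcomplexes. Does the full statement of Theorem~\ref{t:main} hold for nonrealizable tropical linear spaces?
\end{description}

\end{document}
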